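\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{figure}{section}
\newcommand{\N}{\mathsf{N}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\width}{width}

\title{\textbf{Pivoting Polygons Mix in Subexponential Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Random self-avoiding lattice polygons are commonly generated by
repeated \emph{pivots}: choose an arc, either flipturn it or reflect
it across the perpendicular bisector of its endpoints, and keep the
result if it is simple.  Convexification theorems show that this
Markov chain converges, but they give only an exponential bound on the
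time it needs.  We prove that on the square lattice the chain mixes in
time $\exp(O(n^{5/6}\log n))$ from every initial polygon with $n$
edges.  The proof uses no conjectures about self-avoiding walks.  Its
main ingredient is a pivot sequence that brings any polygon into a
simple standard shape while retaining all but $O(n^{5/6}\log n)$ bits
of the information in it.  The polynomial bound suggested by
simulations remains open.
\end{abstract}

\section{Introduction}

A ring polymer is often modeled as a uniformly random self-avoiding
polygon on a lattice, and much of what is believed about such polygons
comes from simulation.  The usual way to simulate polygons of a fixed
length is to start with any one of them and repeatedly move a randomly
chosen arc by a lattice symmetry.  This procedure is justified only if
it can reach every polygon and if it forgets its starting point
reasonably soon.  The first requirement is a question about
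convexification, and it is well understood.  This paper is about the
second.

Throughout, a \emph{polygon} is a simple cycle with $n$ unit edges in
the grid $\mathbb{Z}^2$, considered up to translation.  A \emph{pivot}
replaces an arc of the polygon by its image under an isometry of the
lattice that exchanges the two endpoints of the arc.  There are five
kinds.  The half-turn about the midpoint of the endpoints, a
(generalized) \emph{flipturn}, is always available.  The reflection
across their perpendicular bisector, which we call a \emph{mirror}, is
available when that bisector is horizontal, vertical, or has slope $1$
or $-1$.

One step of the \emph{pivot chain} does nothing with probability
$1/2$.  Otherwise it chooses one of the $n(n-1)$ arcs and one of the
five kinds uniformly at random, and performs that pivot if it is
available and the result is simple.  Every pivot is undone by
repeating it, so the transition matrix is symmetric and the uniform
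distribution is stationary.  The \emph{mixing time} is the least $t$
such that, from every initial polygon, the distribution after $t$
steps is within total variation distance $1/4$ of uniform.

\subsection{Previous and Related Results}

Flipturns go back to Joss and Shannon, who showed that repeatedly
flipturning pockets makes any simple polygon convex~\cite{grunbaum}.
Ahn \emph{et al.}~\cite{ahn} and Aichholzer \emph{et
al.}~\cite{flipturning} reduced the number of flipturns to $O(n^2)$ in
general and $O(n)$ for orthogonal polygons, and Biedl~\cite{biedl}
found polygons that need $\Omega(n^2)$.  Aichholzer \emph{et al.}\
motivate these questions by the ergodicity of polymer simulations, and
their paper is our starting point.

The use of pivots to sample lattice polygons is due to Dubins,
Orlitsky, Reeds, and Shepp~\cite{dubins} and to Madras, Orlitsky, and
Shepp~\cite{mos}; the corresponding algorithm for open chains was
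studied by Madras and Sokal~\cite{pivot}.  In the plane, flipturns and
diagonal mirrors already connect all polygons of a given length.
Since there are $e^{O(n)}$ polygons, connectivity implies a mixing
time of $e^{O(n)}$.  We know of no better bound in the literature for
the pivot chain on polygons.  The need for care is illustrated by
local length-preserving moves on open chains, for which every ergodic
class is an exponentially small part of the state
space~\cite{nonergodic}.

More is known about algorithms that let the length vary.  Randall and
Sinclair~\cite{randall} generate open self-avoiding chains by adding
and deleting edges at a free end, in polynomial time under a standard
conjecture on the number of such chains.  That approach is not
available to the pivot chain, because a polygon has no free end and no
edge can be discarded.  Our aim is to analyze the pivot chain itself,
not to design the fastest possible sampler.

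\subsection{New Results}

\begin{theorem}\label{main}
The pivot chain on square-lattice polygons with $n$ edges has mixing
time $\exp(O(n^{5/6}\log n))$.
\end{theorem}

In particular, no family of polygons, however tightly wound, can trap
the chain for an exponentially long time.  The theorem falls short of
the polynomial bound that one expects.  It is also restricted to the
plane, and it uses the two axis-parallel mirrors, which are not needed
for connectivity.

We follow the canonical path method of Jerrum and
Sinclair~\cite{jerrum}: we join every two polygons by a pivot sequence
in such a way that no polygon lies on too many sequences.  Ordinary
convexification is useless here, because it sends every sequence
through one of a few rectangles.  We need to simplify a polygon
without forgetting it.

In Section~\ref{arches}, we show that convexification can be carried
out inside a halfplane.  In Section~\ref{ropes}, we use the unfolding
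of Hammersley and Welsh~\cite{hw} to encode short paths as
\emph{beads}, and we string the beads on flat paths called
\emph{ropes}, where they can be added and removed one at a time.
Section~\ref{sweep} is the heart of the paper.  There we sweep a
horizontal line down through a polygon and convert everything it
passes into a rope.  The pockets met by this sweep are relatives of
the orthogonal pockets and up-regions of Aichholzer \emph{et
al.}~\cite{flipturning}.  Finally, in Section~\ref{count}, we exchange
the beads of one polygon for the beads of another and prove
Theorem~\ref{main}.

\section{Convexifying in a Halfplane}\label{arches}

We describe a lattice path by its word over $\{\E,\W,\N,\So\}$.  A
flipturn replaces a subword $w$ by its reversal $w^r$.  If the
endpoints of $w$ lie on a vertical line, the \emph{horizontal mirror}
replaces $w$ by $w^*$, the reversal of $w$ with $\E$ and $\W$
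exchanged.  If they lie on a horizontal line, the \emph{vertical
mirror} reverses $w$ and exchanges $\N$ and $\So$.  Up to symmetry,
the only diagonal mirror we use is
\begin{equation}\label{diag}
 \E\E\So\W \longleftrightarrow \N\E\So\So .
\end{equation}

An \emph{arch} is a self-avoiding path that starts on a horizontal
line, its \emph{floor}, never goes below that line, and ends on it
$g\ge1$ units to the right.  We call $g$ the \emph{gap}.  A
\emph{rectangle} is an arch $\N^k\E^g\So^k$ with $k\ge0$.  To
\emph{transform} an arch is to apply a sequence of pivots, each of
which produces an arch.  If an arch is part of a longer self-avoiding
path whose other vertices lie strictly below its floor, then
transforming the arch keeps the longer path self-avoiding.

A \emph{pocket} at height $h$ is a subpath with more than one edge
whose endpoints have height $h$ and whose other vertices are lower.
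Its endpoints need not lie on the convex hull.

\begin{lemma}\label{order}
Let $a$ and $b$ be distinct vertices of an arch, in that order, both
at height $h$.  Suppose that the two \emph{legs}, from the start of
the arch to $a$ and from $b$ to its end, do not rise above height $h$.
Then $a$ is left of $b$.  If $p$ is the next vertex after $b$ at
height $h$, then $a$ is left of $p$, and the legs have no vertex on
the open segment $bp$.
\end{lemma}

\begin{proof}
Extend each leg by a downward ray at its endpoint on the floor and by
an upward ray at $a$ or $b$.  The two resulting curves are disjoint,
so their upward rays are in the same order as their downward rays.
The same argument applies with $p$ in place of $b$.

The last claim is trivial if the subpath from $b$ to $p$ is an edge.
Otherwise this subpath is a pocket; close it into a Jordan curve by an
arc above height $h$.  The open segment $bp$ is inside this curve.
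Every vertex of the legs that is not on the pocket is outside, since
it can be joined along its leg to a point below the floor without
meeting the curve.
\end{proof}

\begin{lemma}\label{rewrite}
Any two arches with the same endpoints and the same length can be
transformed into each other.
\end{lemma}

\begin{proof}
Since pivots are reversible, it suffices to transform every arch into
a rectangle.  We show that any other arch can be made higher, or given
more edges on its top row without changing its height.

Let the floor have height $0$ and the top row height $H\ge1$.  If
there is a pocket at height $H$, flipturning it makes the arch higher.
Otherwise the top vertices form a single horizontal run, which heads
east by Lemma~\ref{order}.  Let $j\le H$ be the largest integer such
that the vertices above height $h=H-j$ are exactly the interior
vertices of a subpath $\N^j\E^w\So^j$; we have just seen that $j\ge1$.
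Call the endpoints of this subpath $a$ and $b$.  Some other vertex has
height $h$, for otherwise either $j$ is not maximal or the arch is a
rectangle.  By left-right symmetry, we may assume that such a vertex
comes after $b$.  Let $p$ be the first one, and let $\pi$ be the
subpath from $b$ to $p$.  By Lemma~\ref{order}, $p$ is right of $a$.

If $p$ is right of $b$, flipturn $\So^j\pi$ into $\pi^r\So^j$.  This
lengthens the top row if $\pi=\E$, and makes the arch higher if $\pi$
is a pocket.  See Figure~\ref{lifts}(a).

If $\pi=\W$, then $w\ge2$.  Flipturn $\So^{j-1}\W$ into $\W\So^{j-1}$,
and apply \eqref{diag} at the top right corner.  The result is higher.

Finally, suppose $\pi$ is a pocket and $p$ is $i$ units left of $b$,
where $0<i<w$.  A horizontal mirror changes $\E^i\So^j\pi$ into
$\pi^*\So^j\W^i$; see Figure~\ref{Fig/b}(b).  The interior of $\pi^*$
lies above height $H$, and $\W^i$ runs along the segment $bp$, which
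is free by Lemma~\ref{order}.  Again we obtain a higher arch.
\end{proof}

\begin{figure}[htb]
\centering\footnotesize
\begin{tikzpicture}[scale=0.27]
\draw[dashed,gray] (-1,0)--(11,0);
\draw (0,-3)--(0,3)--(6,3); \draw (9,0)--(10,0)--(10,-3);
\draw[very thick] (6,3)--(6,-2)--(9,-2)--(9,0);
\node at (-0.7,0.7) {$a$}; \node at (5.3,0.7) {$b$};
\node at (9,0.8) {$p$};
\node at (12.5,1) {$\to$}; \node at (12.5,-5) {(a)};
\begin{scope}[xshift=15cm]
\draw[dashed,gray] (-1,0)--(11,0);
\draw (0,-3)--(0,3)--(6,3); \draw (9,0)--(10,0)--(10,-3);
\draw[very thick] (6,3)--(6,5)--(9,5)--(9,0);
\end{scope}
\begin{scope}[xshift=32cm]
\draw[dashed,gray] (-1,0)--(8.5,0);
\draw (0,-3)--(0,3)--(4,3); \draw (4,0)--(3,0)--(3,-3);
\draw[very thick] (4,3)--(7,3)--(7,-2)--(4,-2)--(4,0);
\node at (-0.7,0.7) {$a$}; \node at (7.7,0.7) {$b$};
\node at (4,0.8) {$p$};
\node at (10,1) {$\to$}; \node at (10,-5) {(b)};
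\end{scope}
\begin{scope}[xshift=45cm]
\draw[dashed,gray] (-1,0)--(8,0);
\draw (0,-3)--(0,3)--(4,3); \draw (4,0)--(3,0)--(3,-3);
\draw[very thick] (4,3)--(4,5)--(7,5)--(7,0)--(4,0);
\end{scope}
\end{tikzpicture}
\caption{Lifting a pocket above the rest of the path by (a) a flipturn
or (b) a horizontal mirror.  The pivoted arc is bold.}
\label{lifts}\label{Fig/b}
\end{figure}

Deleting a lowest edge turns a polygon into an arch with gap $1$, so
Lemma~\ref{rewrite} reproves that the pivot chain is connected.  The
transformation forgets everything about the arch, however, so we will
apply it only to arches that hold little information.

\section{Beads and Ropes}\label{ropes}

Fix an integer $s\ge10$, and let $D=s+2$.  We will eventually take
$s=\lceil n^{1/3}\rceil$.  All implied constants are absolute.

\subsection{Making Beads}

A \emph{bead} is a self-avoiding path with $s$ edges such that its
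endpoints lie on a horizontal line, the whole path lies weakly on one
side of that line, and its interior vertices lie strictly between the
vertical lines through its endpoints.  We identify beads that differ
by translations and by reflections in horizontal or vertical lines.
The \emph{width} of a bead is the distance between its endpoints, and
its \emph{slack} is $s$ minus its width.  If the bead is read from
left to right, its slack is the number of vertical edges plus twice
the number of $\W$ edges.  Thus the slack is even, is less than $s$,
and is at least the number of edges other than $\E$.  A bead stays
within distance $s/2$ of its horizontal line.

The following unfolding is due to Hammersley and Welsh~\cite{hw}.

\begin{lemma}\label{unfold}
By exchanging $\E$ and $\W$ in some positions, any self-avoiding path
with at most $s$ edges can be changed into a self-avoiding path that
starts at a leftmost vertex and ends at a rightmost vertex.  The
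horizontal extent does not decrease, and each result arises from at
most $e^{O(\sqrt s)}$ paths.
\end{lemma}

\begin{proof}
Split the path at a leftmost vertex $v$, and read each half away from
$v$.  Cut a half at its last rightmost vertex, cut the remainder at
its last leftmost vertex, and continue alternately.  The horizontal
extents of the pieces satisfy $a_1\ge a_2\ge\cdots$.  Reflect the
even-numbered pieces.  The $i$th cut is now the last vertex at
horizontal distance $a_1+\dots+a_i$ from $v$; earlier vertices are no
farther right, and later vertices are strictly farther right.  So the
result is self-avoiding, and together with the $a_i$ it determines the
original half.  The $a_i$ form a partition of an integer at most $s$,
and there are $e^{O(\sqrt s)}$ such partitions.

Finally, reflect the first half across the vertical line through $v$.
The two halves meet this line only at vertices that have not moved, so
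their union is self-avoiding.  For one of the halves, $a_1$ is the
horizontal extent of the original path.
\end{proof}

\begin{lemma}\label{bead}
We can assign to every self-avoiding path $w$ with $s$ edges a bead
whose width is at least the horizontal distance between the endpoints
of $w$, so that each bead is assigned to at most $e^{O(\sqrt s)}$
paths.
\end{lemma}

\begin{proof}
We will \emph{mark} a few edges of $w$; a marked edge is immediately
replaced by $\E$.  Mark the first and last edges.  If no vertical edge
remains, assign the bead $\E^s$.  Otherwise, by marking one vertical
edge if necessary, make the total vertical displacement $Y$ odd.  Some
vertical edge crosses height $Y/2$.  Mark it, and exchange $\N$ and
$\So$ in everything after it.  The total vertical displacement is now
zero.

The word starts and ends with $\E$ and has no $\N$ next to an $\So$,
so some horizontal edge other than the last lies at the maximum
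height.  Mark it, write the word as $u\E v\E$ where the displayed
letters are this edge and the last edge, and rearrange it as
$\E vu\E$.  The new path never rises above its starting height.  Since
$u$ is empty or begins with a marked edge, the marked edges separate
at most four pieces, each congruent to a subpath of $w$.  Unfold each
piece by Lemma~\ref{unfold}.  The pieces then occupy disjoint vertical
strips, so the result is a bead.

Each piece and each marked edge contributes at least its original
horizontal extent to the width.  To recover $w$, it suffices to know
the orientation of the bead, the positions, roles, and original
directions of the marked edges, and how to undo at most four
unfoldings.
\end{proof}

This assignment is only a code.  We do not claim that its individual
steps are pivots.

\subsection{Stringing Beads}

An \emph{item} is either a bead or a single horizontal edge, called a
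\emph{spacer}.  A \emph{lane} is a sequence of items that all head
east or all head west.  Its width is the sum of their widths, and its
height is the height of their endpoints.  We use two observations
repeatedly.  First, a word consisting of vertical edges and items that
all head the same way is self-avoiding, provided no $\N$ is next to an
$\So$.  Second, two lanes whose heights differ by more than $s$ are
disjoint.

A flipturn of a lane together with some adjacent vertical edges moves
the lane up or down, reversing it and turning its beads over.  We call
this \emph{sliding} the lane.

A \emph{rope} is a path of the form
\[
 \N^k\,U\,\So^{k-D}\,L\,\So^D ,
\]
where $k\ge 2D$, the \emph{upper lane} $U$ heads east and contains at
least one spacer, the \emph{lower lane} $L$ heads west and may be
empty, and $g=\width(U)-\width(L)\ge1$.  See Figure~\ref{ropefig}.  By
the observations above, every rope is an arch with gap $g$.

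\begin{figure}[htb]
\centering\footnotesize
\begin{tikzpicture}[scale=0.2]
\draw[dashed,gray] (-3,0)--(42,0);
\foreach \x/\w in {2/4,8/3,12/5,20/4,26/3,31/4}
  \fill[gray!45] (\x,12) rectangle ++(\w,-2);
\foreach \x/\w in {23/3,28/4,33/3}
  \fill[gray!45] (\x,5) rectangle ++(\w,2);
\draw[thick] (0,0)--(0,12)--(38,12)--(38,5)--(21,5)--(21,0);
\node at (19,13.5) {$U$}; \node at (30,3.4) {$L$};
\node at (-1.5,6) {$k$}; \node at (19.3,2.5) {$D$};
\node at (10,-1.5) {$g$};
\end{tikzpicture}
\caption{A rope.  Shaded boxes stand for beads.}
\label{ropefig}
\end{figure}

Fix a length $\ell$ and a gap $g$ of the same parity.  If a rope with
this length and gap carries the multiset of beads $\B$, whose total
slack is $\slack(\B)$, then
\begin{equation}\label{budget}
 \ell-s|\B| = 2k+(\text{number of spacers}),
 \qquad
 \ell-g-\slack(\B) = 2k+2\width(L).
\end{equation}
Call any multiset $\B$ \emph{roomy} if both left-hand sides are at
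least $10s$.  Subsets of a roomy multiset are roomy.

\begin{lemma}\label{exist}
If $\B$ is roomy, there is a rope with beads $\B$ and $k=2D+1$ whose
upper lane contains at least $s$ spacers.  We can also require the
upper lane to contain any one prescribed bead of~$\B$.
\end{lemma}

\begin{proof}
Here $2k\le5s$, so \eqref{budget} prescribes at least $5s$ spacers in
total and integer lane widths of at least $2s$.  Put beads other than
the prescribed one into the lower lane for as long as they fit, put
the others into the upper lane, and fill both lanes with spacers.
Either the lower lane has fewer than $s$ spacers or the upper lane has
at most one bead.  In both cases there is room for at least $s$
spacers in the upper lane.
\end{proof}

\begin{lemma}\label{rope}
Suppose two ropes have the same endpoints and length, and their
multisets of beads are roomy and either are equal or differ by the
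addition of one bead.  Then one rope can be transformed into the other
so that every bead common to both remains intact throughout.
\end{lemma}

\begin{proof}
We use four reversible operations, each of which takes ropes to ropes.

\emph{Reordering.}  Flipturns and vertical mirrors of consecutive
items put the items of a lane in any order and give each bead any of
its orientations.

\emph{Exchanging.}  If $U$ ends with items $u$ and $L$ begins with
items $v$ of the same total width, a horizontal mirror changes
$u\So^{k-D}v$ into $v^*\So^{k-D}u^*$.  In this way we can move a bead
to the other lane in exchange for spacers, provided $U$ retains a
spacer.

\emph{Lowering.}  Suppose $k>2D$.  Reorder so that $U=U_0\E$, and
slide $U_0$ down one unit.  It is now followed by $\N\E\So^{k-D}$.
The mirror \eqref{diag} changes this into $\E\E\So\W\So^{k-D-2}$, and
a flipturn then gives $\E\E\So^{k-D-1}\W$.  The only new column used
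is to the right of the entire rope.  We have decreased $k$ by one and
added a spacer to each lane.

\emph{Dissolving.}  Suppose $k>2D$, and let $\beta$ be a bead in $U$
with width $w$ and slack $2e$.  Reorder so that $U=U_0\beta$ and
$\beta$ points up.  Slide $U_0$ down one unit and turn its beads down.
Now $\beta$ is an arch, and all other vertices lie strictly below its
floor.  Transform it into $\N^e\E^w\So^e$ by Lemma~\ref{rewrite}, and
slide $U_0$ up by $e+1$ units.  The result is a rope without~$\beta$.

Suppose first that the two ropes have the same beads, and fix a
correspondence between them.  Lower both ropes until $k=2D$.  By
\eqref{budget}, their lane widths now agree, and each has at least
$5s$ spacers.  Call a bead of the first rope \emph{misplaced} if it
lies in the other lane of the second rope.  As long as both lanes
contain misplaced beads, choose a lane with more than $s$ spacers and
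move a misplaced bead into it.  Once only one lane contains misplaced
beads, the other lane has enough spacers to receive them all, since it
holds them in the second rope.  Finish by reordering.

If the multisets are $\B$ and $\B\cup\{\beta\}$, take the rope for
$\B\cup\{\beta\}$ given by Lemma~\ref{exist} with $\beta$ in the upper
lane, and dissolve $\beta$.  The previous case applies to the ropes
before and after this operation.
\end{proof}

\section{Simplifying Without Forgetting}\label{sweep}

A \emph{raised arch} is a path $\N\alpha\So$ where $\alpha$ is an
arch; to transform it is to transform $\alpha$.  Given a polygon,
delete its leftmost lowest edge, and attach two artificial vertical
edges below the resulting arch.  This gives a raised arch $\gamma$
with $n+1$ edges and gap $1$.  Every transformation of $\gamma$ is a
legal sequence of pivots of the polygon.

Cut $\gamma$ into $m=\lfloor (n+1)/s\rfloor$ consecutive \emph{chunks}
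of $s$ edges, followed by fewer than $s$ leftover edges.  Each chunk
has a bead, by Lemma~\ref{bead}, and by the slack of a chunk we mean
the slack of its bead.  During a transformation of $\gamma$, a chunk
is \emph{visible} if the current path contains a congruent copy of
either the chunk or its bead.  The \emph{debt} is the total slack of
the invisible chunks.

Let $J$ be a subpath of $\gamma$ whose endpoints lie at the same
height, $g$ units apart.  Write $|J|$ for its length and $\slack(J)$
for the total slack of the chunks contained in it.  The width
guarantee in Lemma~\ref{bead} implies that
\begin{equation}\label{width}
 g\le |J|-\slack(J).
\end{equation}
A \emph{cap} for $J$ is a raised arch $\N R\So$ with length $|J|$ and
gap $g$ such that
\begin{itemize}
\item if $\slack(J)<11s$, then $R$ is a rectangle; and
\item otherwise, $R$ is a rope carrying the beads of the chunks in
$J$, except for some \emph{omitted} beads whose total slack is at
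least $11s$ and less than $12s$.
\end{itemize}
Whenever the omitted beads have total slack $\sigma\ge11s$, the
remaining multiset $\B$ is roomy for the length $\ell=|J|-2$.  Indeed,
$\ell-s|\B|\ge\sigma-2$ because each omitted chunk has more edges than
slack, and $\ell-g-\slack(\B)\ge\sigma-2$ by \eqref{width}.

\begin{lemma}\label{tidy}
Let $\N R\So$ be a raised arch with the same length and gap as $J$.
Suppose that either
\begin{enumerate}
\item[\textup{(a)}] $\slack(J)\le25s$, or
\item[\textup{(b)}] $R$ is a rope carrying the beads of the chunks in
$J$, except for some whose total slack is between $11s$ and $25s$.
\end{enumerate}
Then $\N R\So$ can be transformed into a cap for $J$ so that the
chunks in $J$ never contribute more than $25s$ to the debt.
\end{lemma}

\begin{proof}
Each bead has slack less than $s$, so a cap for $J$ exists by
Lemma~\ref{exist}.  In case (a), we reach it by Lemma~\ref{rewrite}.
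In case (b), we add omitted beads one at a time, using Lemmas
\ref{exist} and~\ref{rope}, until their total slack is less than
$12s$.
\end{proof}

\begin{theorem}\label{sweepthm}
The raised arch $\gamma$ can be transformed into a cap for $\gamma$ so
that the debt is $O(s\sqrt n)$ at all times.
\end{theorem}

\begin{proof}
We describe a recursive procedure.  Its input is a raised arch that is
a copy of a subpath of $\gamma$, up to translation and reflection in
horizontal and vertical lines.  It transforms the input into a cap for
that subpath.  Let the floor of the input have height $0$ and its top
row height~$H$.

The procedure maintains a \emph{level} $h$ and a subpath $J$ of the
input, whose endpoints $a$ and $b$ have height $h$, with the following
invariant:
\begin{quote}
The subpath $J$ has been replaced by a cap for $J$.  The two legs,
before $a$ and after $b$, have not moved and do not rise above height
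$h$.
\end{quote}
The procedure ends when $h=0$, at which point $J$ is the entire input.

\medskip\noindent\textbf{Starting.}
If the top vertices form a single run, let $J$ be this run together
with its two adjacent edges, and let $h=H-1$.  Straight horizontal
chunks have slack zero, so $\slack(J)<2s$ and $J$ is its own cap.
Otherwise, let $J$ be a pocket at height $H$, and let $h=H$.  This
pocket runs from left to right by Lemma~\ref{order}.  Flipturn it, and
apply the procedure recursively to the resulting raised arch.

\medskip\noindent\textbf{Descending.}
Suppose $h\ge1$ and the legs have no vertices at height $h$ except $a$
and $b$.  Then the edge before $a$ is $\N$ and the edge after $b$ is
$\So$.  Add them to $J$ and decrease $h$ by one.  If the old cap is
$\N R\So$ with $R$ a rope, slide its lower lane down one unit, so that
$\N R\So$ itself becomes a rope.  At most two new chunks lie in $J$,
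so Lemma~\ref{tidy} restores the invariant whether $R$ is a rope or a
rectangle.

\medskip\noindent\textbf{Lifting.}
Now suppose a leg has another vertex at height $h$.  We may assume it
is the leg after $b$.  (For the other leg, apply a vertical mirror to
$R$, perform the mirror image of the steps below, and apply a vertical
mirror again.)  Let $p$ be the first such vertex, and let $\pi$ be the
subpath from $b$ to $p$.  Our goal is a cap for $J\cup\pi$.

For this step and the next, take coordinates with $a=(0,0)$,
$b=(g,0)$, and $p=(x,0)$.  By Lemma~\ref{order}, $x>0$.  Write the cap
as $\N R\So$ with $R=\N^kUZ$.  Here $Z=\So^{k-D}L\So^D$ if $R$ is a
rope, while $U=\E^g$ and $Z=\So^k$ if $R$ is a rectangle.  Turn the
beads of $U$ down, so that the cap lies in the strip $0\le y\le k+1$.
There are four cases.

\begin{description}
\item[\normalfont\slshape Case 1: $x>g$.]
Flipturn $Z\So\pi$.  The path from $a$ to $p$ becomes
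\[
 \N^{k+1}\,U\,\pi^r\,\So\,Z^r .
\]
The part $\So Z^r$ starts to the right of $U$.  Its lane, if any, is
$D+1$ units below $U$ and at least $D$ units above height $0$.  The
part $\pi^r$ is either the edge $\E$ or a raised arch standing on top
of the strip.  So the pivot is legal.

\item[\normalfont\slshape Case 2: $\pi=\W$.]
If $k=0$, then $g\ge2$, and \eqref{diag} changes the path into the
raised arch $\N\E^{g-2}\N\E\So\So$; Lemma~\ref{tidy}(a) then gives the
desired cap directly.  If $k>0$, the point $(g-1,1)$ is unoccupied,
and we flipturn the final $\So\W$ to obtain $\N^{k+1}UZ\W\So$.

\item[\normalfont\slshape Case 3: $\pi$ is a pocket, $x<g$, and $R$ is
a rectangle.]
Exactly as in Lemma~\ref{rewrite}, a horizontal mirror gives
\[
 \N^{k+1}\,\E^x\,\pi^*\,\So^{k+1}\,\W^{g-x}.
\]

\item[\normalfont\slshape Case 4: $\pi$ is a pocket, $x<g$, and $R$ is
a rope.]
By Lemmas \ref{exist} and \ref{rope}, we may assume that $U$ has at
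least $s$ spacers.  We can then reorder it as $U_1U_2$ with
$\width(U_1)=x$, by putting beads into $U_1$ while they fit and
completing it with spacers.  Slide $U_2$ down one unit and turn the
beads of both parts down.  Keeping the name $U_2$ for the moved lane,
the path is
$\N^{k+1}U_1\So U_2\So^{k-D-1}L\So^{D+1}\pi$; the lanes $U_2$ and $L$
are still more than $s$ apart.  Apply the horizontal mirror to
everything after $U_1$, obtaining
\[
 \N^{k+1}\,U_1\,\pi^*\,\So^{D+1}L^*\,\So^{k-D-1}\,U_2^*\,\So .
\]
This reflection maps the strip to itself and takes the interior of
$\pi$ above it.  The reflected part of the cap touches height $0$ only
at $p$, and apart from $p$ and $(x,1)$ it lies strictly right of $p$.
The unreflected part lies strictly left of $p$, apart from $(x,k+1)$.
So the pivot is legal.
\end{description}

If $\pi$ is a pocket, its image is now a raised arch with floor
$y=k+1$, and no other vertex lies above that floor.  Apply the
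procedure recursively to turn it into a cap $\N R'\So$ for $\pi$.
Write $R'=\N^{k'}U'Z'$ as before.

\medskip\noindent\textbf{Merging.}
We first collect all eastward items in one lane.  If $\pi$ is a
pocket, slide the lane that precedes the new cap ($U$, $\E^x$, or
$U_1$) up by $k'+1$ units, so that it joins $U'$.  This is legal
because the rest of the new cap lies to the right of the moved lane,
and everything else lies below it.  In Case~4, also flipturn the
subword $Z'\So^{D+2}L^*$, which follows $U'$, into
$(L^*)^r\So^{D+2}(Z')^r$.  The lane of $(Z')^r$, if any, is then
$2D+2$ units below the top lane and at height at least $2D$, so this
pivot is legal too.

In every case the path from $a$ to $p$ now has the form $\N^KU''Y$.
Here $U''$ is an eastward lane containing a spacer, and $Y$ consists
of $\So$ edges and at most two westward lanes.  Since $Y$ ends at $p$,
it lies strictly right of $a$.  Note also that at most one chunk lies
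in $J\cup\pi$ but in neither $J$ nor $\pi$.

Suppose $R$ is a rectangle, and so is $R'$ if it exists.  In Case~3,
slide the final $\W^{g-x}$ up one unit, which is legal because
$K\ge2$.  The path is now a raised arch, and $\slack(J\cup\pi)<23s$.
Lemma~\ref{tidy}(a) gives a cap for $J\cup\pi$.

Otherwise $K\ge2D+1$, and inspection of the four cases shows that each
westward lane is more than $s$ below $U''$.  Slide the westward lanes
to height $D+1$.  If there are two, move the second one first when the
first has height at least $D+1$, and move the first one first
otherwise.  At each stage $Y$ heads only south and west, its lanes are
more than $s$ below $U''$, and it acquires no new vertex at or below
height $0$.  Thus these slides are legal.  The result is $\N R''\So$,
where $R''$ is a rope carrying all the beads of $R$ and $R'$.  The
omitted chunks of $J\cup\pi$ have total slack between $11s$ and $25s$,
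so Lemma~\ref{tidy}(b) gives a cap for $J\cup\pi$.

\medskip\noindent\textbf{Accounting.}
Every descent and every merge enlarges $J$.  The interior vertices of
a raised arch have height at least $1$, so a recursive call made at
level $h$ receives an input of height at most $h-1$.  Hence the
procedure terminates.

Suppose that at some moment $r$ calls are waiting for their recursive
calls to finish, at levels $h_1,\dots,h_r$ from the outermost inward.
We have just seen that $h_1>h_2>\dots>h_r\ge1$.  The input of the
$i$th call has at least $2h_i$ edges outside the input of the next
call, since it must climb from its floor to height $h_i$ and return.
These sets of edges are disjoint, so $r(r+1)\le n+1$.

Each active call is responsible for debt at most $25s$ from the chunks
that it has absorbed or is merging, and less than $3s$ from the chunks
that contain $a$, $b$, or $p$ in their interiors.  Every other chunk
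lies intact in a leg or in a newly lifted pocket.  The debt is
therefore $O(s(r+1))=O(s\sqrt n)$.
\end{proof}

\section{No Polygon Is a Bottleneck}\label{count}

Let $c_j$ be the number of self-avoiding paths with $j$ edges that
start at the origin, let $p_n$ be the number of polygons with $n$
edges, and let $\mu=\lim c_j^{1/j}$.  We need two classical
estimates~\cite{hammersley,hw}; see \cite[Sections 3.1 and 3.2]{book}.
There is a constant $C$ such that for all $j\ge1$ and all even
$n\ge4$,
\begin{equation}\label{classical}
 c_j\le\mu^je^{C\sqrt j}
 \qquad\text{and}\qquad
 p_n\ge\mu^ne^{-C\sqrt n}.
\end{equation}
From now on, $n$ is large and $s=\lceil n^{1/3}\rceil$.

We define a \emph{route} from a polygon $P$ to a polygon $P'$ in three
stages.  Let $\beta_1,\dots,\beta_m$ and $\beta'_1,\dots,\beta'_m$ be
the beads of their chunks.  For length $n-1$ and gap $1$, every
multiset of at most $m-11$ beads is roomy, since both left-hand sides
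in \eqref{budget} are at least $11s-3$.

In the first stage, we apply Theorem~\ref{sweepthm} to $P$, obtaining
a cap $\N R\So$, and then transform $R$ into a rope carrying exactly
$\beta_{12},\dots,\beta_m$.  If $R$ is a rectangle, we use
Lemma~\ref{rewrite}.  Otherwise we use Lemma~\ref{rope}, first to
remove any of the first eleven beads that are present and then to add
the missing ones.  Either way, the debt is $O(s\sqrt n)$ throughout
the stage.

In the second stage, for each $j$ from $12$ to $m$, we remove
$\beta_j$ and add $\beta'_j$.  The third stage is the first stage for
$P'$, run backward.  Lemma~\ref{rope} lets us end the second stage at
exactly the rope where the third begins.  We fix one such route for
every ordered pair.

\begin{lemma}\label{load}
Every polygon lies on at most $p_n\exp(O(n^{5/6}\log n))$ routes.
\end{lemma}

\begin{proof}
Fix a polygon $X$.  At the cost of a factor of $n$, we also fix the
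deleted edge, so that $X$ determines the current raised arch.

Suppose $X$ occurs in the first stage.  For each chunk of $P$, record
whether it is visible, and if so, the position and orientation in $X$
of the chunk or its bead, and which of the two appears.  There are
$e^{O(m\log n)}$ possible records.  The beads of the invisible chunks
have only $O(s\sqrt n)$ edges other than $\E$ altogether.  Listing the
positions and directions of these edges determines those beads, so
they can be chosen in $e^{O(s\sqrt n\log n)}$ ways.  Each bead leaves
$e^{O(\sqrt s)}$ possibilities for its chunk, and there are at most
$4^s$ possibilities for the leftover edges.  Thus the number of
choices for $P$ is
\[
 \exp\bigl(O(m\log n+s\sqrt n\log n+m\sqrt s+s)\bigr)
 =\exp\bigl(O(n^{5/6}\log n)\bigr),
\]
and there are $p_n$ choices for $P'$.  The third stage is symmetric.

Now suppose $X$ occurs in the second stage, during the exchange with
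index $j$.  Then $X$ contains $\beta'_i$ for $12\le i<j$ and $\beta_i$
for $j<i\le m$.  As before, there are $e^{O(m\log n+m\sqrt s)}$
choices for the corresponding chunks.  Exactly $m+12$ chunks of $P$
and $P'$ remain, and by \eqref{classical} they can be chosen in at
most
\[
 c_s^{\,m+12}\le\mu^n e^{O(s+m\sqrt s)}
 \le p_n\,e^{O(s+m\sqrt s+\sqrt n)}
\]
ways.  The index $j$ and the leftover edges contribute a further
factor of at most $m\,4^{2s}$.  The product is again within the stated
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal S$ be a nonempty set of at most $p_n/2$ polygons.  At
least $|\mathcal S|\,p_n/2$ routes start in $\mathcal S$ and end
outside it, and each of them contains a pivot that leaves
$\mathcal S$.  By Lemma~\ref{load}, at least
$|\mathcal S|\exp(-O(n^{5/6}\log n))$ members of $\mathcal S$ admit
such a pivot.  The chain chooses any particular pivot with probability
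at least $1/(10n^2)$.

The \emph{conductance} $\Phi$ is the minimum, over all such sets
$\mathcal S$, of the probability of leaving $\mathcal S$ in one step
from a uniformly random member.  We have shown that
$\Phi\ge\exp(-O(n^{5/6}\log n))$.  A symmetric Markov chain on $M$
states that stays put with probability at least $1/2$ has mixing time
at most $\lceil 2\Phi^{-2}\ln(4M)\rceil$~\cite{sinclair}; see also
\cite[Chapters 12 and 13]{levin}.  Since $p_n\le4^n$, the theorem
follows for large $n$.  The finitely many remaining values are covered
by the connectivity proved in Section~\ref{arches}.
\end{proof}

The exponent $5/6$ balances two losses.  Encoding the chunks as beads
costs $O(n/\sqrt s)$ bits, and each of the $O(\sqrt n)$ nested calls
of the sweep borrows $O(s)$ edges to hold its lanes apart.  Lu has
recently improved the first bound in \eqref{classical} to
$\mu^je^{o(j^{1/3})}$~\cite{lu}.  A width-preserving encoding of that
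strength would reduce the first loss.  The depth of the recursion
looks like the more serious obstacle, since the sweep must open every
turn of a tight spiral before it reaches the center.

The main open problem is whether the mixing time is polynomial.  We
would also like to know whether a subexponential bound holds with only
flipturns and diagonal mirrors, and whether one holds in
$\mathbb{Z}^3$, where the chain must also tie and untie knots.

\end{document}
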